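# Condensation and soliton emission in discrete stimulated Raman scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete Raman system of Boiti, Leon and Pempinelli is solved for every square summable initial state, with no hypothesis on the spectrum, and the solution is followed as $t\to\infty$ for constant inputs with positive gain. All but a bounded part of the energy condenses on one site if and only if an explicit function of the data is nonzero and of bounded type in the unit disc. The site is the order of the pole of this function at the origin. For a medium initially at rest, the other poles and the zeros generically produce solitons travelling in opposite directions, although the spectral problem never has an eigenvalue.

## 1. Introduction

We study the following system for two radiation fields $A_j(\theta,n,t)$ and a medium field $q(n,t)$, with $n\in\mathbb Z$ and $t\ge0$:
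$$
A_1(n)-A_1(n-1)=z^{n}q(n)A_2(n),\qquad A_2(n)-A_2(n-1)=-z^{-n}\bar q(n)A_1(n),\tag{1}
$$
$$
q_t(n)=\rho(n)\big\langle z^{-n}\big[gA_1(n-1)\bar A_2(n)+\bar gA_1(n)\bar A_2(n-1)\big]\big\rangle .\tag{2}
$$
Here $z=e^{-i\theta}$, the bracket is the mean over the unit circle, $g(\theta,t)$ is a given coupling, and $\rho(n)=\prod_{j>n}(1+|q(j)|^2)^{-1}$. The data are $q(n,0)$ and the inputs
$$
I_j(\theta,t)=\lim_{n\to+\infty}A_j(\theta,n,t).\tag{3}
$$
We call $E=\sum_n\log(1+|q(n)|^2)$ the *energy* of the medium, and write $E_{>n}$, $E_{<n}$ for its partial sums.

Boiti, Leon and Pempinelli [1] introduced this system and showed that the spectral transform linearizes it for arbitrary inputs. Their construction takes the Jost solutions to be continuous on the circle, with finitely many simple poles. It does not specify a class of potentials preserved by the flow, and it does not describe the medium at large times.

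We go further in two respects. First, the problem is solved uniquely for all initial states of finite energy (Theorem 1). Second, and this is the main result, we find when the energy absorbed from a dominant pump concentrates on a single site (Theorem 2), and what is emitted when it does (Theorem 3). The answer depends on the meromorphic continuation of the data, and the output intensities do not determine it.

Three lines of earlier work are relevant. The first concerns the continuous equations. Well-posedness of the broadened Maxwell–Bloch system in a weighted Sobolev space is proved in [2]. Self-similar regimes of amplifiers and of Raman scattering are described in [3–5], and the generation of Raman solitons by the inputs in [6]. A different integrable discretization is studied in [7]. I know of no earlier long-time result for (1)–(3).

The second is the $SU(2)$ nonlinear Fourier transform on $\ell^2$ [8–10], from which the material of Sect. 3 comes. Its inversion for an outer scattering coefficient is due to [10]. In general this transform is not injective, so the evolution of the reflection coefficient alone cannot solve our problem.

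The third is the factorization of loops by means of shift invariant subspaces [11], which we use for unbounded loops. Functions of bounded type enter much as in the Douglas–Shapiro–Shields theorem on the backward shift [12]. The removal of fast solitons by Blaschke factors in Sect. 7 adapts a device from [13].

Sect. 2 states the results. Sects. 3 and 4 treat the direct and inverse spectral problems, and Sects. 5–7 prove the three theorems. The facts of function theory that we need are listed in the Appendix as (A1)–(A5).

## 2. The Solution and its Asymptotics. A Summary

We write $H^p$ for the Hardy spaces of the unit disc and $N^+$ for the Smirnov class, and identify their elements with boundary values. A function on the circle is *of bounded type* if it is a quotient of two $H^\infty$ functions. It then has a unique meromorphic continuation of that form to the disc.

For $q\in\ell^2$ put
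$$
L_n=c_n\begin{pmatrix}1&-q(n)z^n\\ \bar q(n)z^{-n}&1\end{pmatrix},\qquad c_n=(1+|q(n)|^2)^{-1/2},
$$
$$
G_n=L_{n+1}L_{n+2}\cdots=\begin{pmatrix}\bar a_n&\bar b_n\\-b_n&a_n\end{pmatrix},\qquad G=\lim_{n\to-\infty}G_n=\begin{pmatrix}\bar a&\bar b\\-b&a\end{pmatrix}.\tag{4}
$$
We call $G_n$ the *Jost matrices*. The *reflection coefficient* is $\alpha=b/a$. The superscript "in" marks values at $t=0$.

The inputs enter through
$$
\gamma=(|I_1|^2-|I_2|^2)\operatorname{Re}g,\qquad m=2\bar I_1I_2\operatorname{Re}g,\qquad \kappa=\langle(|I_1|^2+|I_2|^2)\operatorname{Im}g\rangle .
$$
We call $\gamma$ the *gain*. The *dispersion relation* $\lambda$ is the Hardy function with $\operatorname{Re}\lambda=\gamma$ on the circle and $\operatorname{Im}\lambda(0)=\kappa$. Finally, set
$$
\Lambda(t)=\int_0^t\lambda\,ds,\qquad \alpha^\circ(t)=-\int_0^te^{\Lambda(t)-\Lambda(s)}m(s)\,ds,
$$
$$
R(f)=\begin{pmatrix}1&0\\f&1\end{pmatrix},\qquad \Gamma(t)=R(\alpha^\circ)e^{-\Lambda\sigma_3/2},\qquad\sigma_3=\operatorname{diag}(1,-1).
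$$

A *solution* is required to have $q(\cdot,t)\in\ell^2$ for each $t$ and each $q(n,\cdot)$ locally absolutely continuous. Equations (1) and (2) hold almost everywhere, and the limit (3) is taken in measure.

**Theorem 1.** *Let $q(\cdot,0)\in\ell^2$, and let $g(|I_1|^2+|I_2|^2)$ belong to $L^p(d\theta\,dt)$ on bounded time intervals, for some $1<p<\infty$. Then (1)–(3) has exactly one solution for $t\ge0$, and it is continuous in $\ell^2$.*

*Let $\psi$ be the orthogonal projection of the constant vector $(1,0)^T$ on the closed subspace*
$$
\mathcal M_n(t)=\{f\in L^2\oplus L^2:\ G_n^{\rm in}\,\Gamma(t)^{-1}f\in N^+\oplus z^{-n}N^+\}.
$$
*Then*
$$
\bar q(n+1,t)=-\frac{\langle z^{n+1}\psi_2\rangle}{\langle\psi_1\rangle},\qquad
\begin{pmatrix}A_1(n)\\A_2(n)\end{pmatrix}=\frac1{\langle\psi_1\rangle}\begin{pmatrix}\bar\psi_1&\bar\psi_2\\-\psi_2&\psi_1\end{pmatrix}\begin{pmatrix}I_1\\I_2\end{pmatrix}.\tag{5}
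$$
*The inner factor $\Theta_0$ of $a$ is conserved, and $\alpha=e^{\Lambda}\alpha^{\rm in}+\alpha^\circ$.*

The last formula is the evolution law of [1], now valid on all of $\ell^2$.

**Theorem 2.** *Suppose in addition that $g,I_1,I_2$ do not depend on $t$, and that $\gamma>0$ almost everywhere. Put $D=\alpha^{\rm in}-m/\lambda$.*

*(a) Suppose that $D\not\equiv0$ is of bounded type, with $D=d\,z^{-N}(1+O(z))$ at the origin, $d\ne0$, $N\in\mathbb Z$. Then $E_{>N}$ and $E_{<N}$ have finite limits as $t\to\infty$. With $\rho_\infty=\lim\rho(N,t)>0$,*
$$
e^{-t\lambda(0)}\,\bar q(N,t)\to-d\rho_\infty .\tag{6}
$$

*(b) If $D$ is not of bounded type, then $E_{>n}\to\infty$ for every $n$, and $\|q\|_{\ell^2}=o(e^{t\langle\gamma\rangle})$. If moreover $\log|D|\in L^1$, then also $E_{<n}\to\infty$ for every $n$.*

*(c) If $D\equiv0$, then $E$ is constant.*

Thus $e^{-t\langle\gamma\rangle}\|q\|_{\ell^2}$ always converges, and its limit is positive exactly in case (a).

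For a medium initially at rest, case (a) means that
$$
m=z^{-N}\,\frac{\Theta_-}{\Theta_+}\,O ,\tag{7}
$$
where $O$ is outer and $\Theta_\pm$ are inner, coprime and positive at the origin. Let $m_N$ be the value of $z^Nm$ at the origin. Let $\Omega$ be the outer function with $|\Omega|=|m/\lambda|$ and $\Omega(0)>0$. For $0<|k|<1$ define a speed and the Ablowitz–Ladik soliton profile by
$$
v(k)=\frac{\operatorname{Re}\lambda(k)}{\log(1/|k|)},\qquad S(n;k,C)=\frac{Ck^{n-1}}{1+|Ck^n|^2(1-|k|^2)^{-2}} .
$$

A zero $k$ of an inner function is *separated* if it is simple and no other zero of that function has the same speed. If $\operatorname{ess\,inf}\gamma>0$, only finitely many zeros have speed at most $v(k)$. We denote by $\Theta_k$ the inner function that remains when their Blaschke factors are removed, normalized by $\Theta_k(0)>0$. For separated zeros of $\Theta_\pm$ put
$$
\begin{aligned}
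q_k(n,t)&=\overline{S\big(n;k,\ e^{t\lambda(k)}\,\Theta_k(k)^2\operatorname{Res}_k(m/\lambda)\big)}&&\text{if }\Theta_+(k)=0,\\
q_k(n,t)&=S\big(-n;k,\ e^{t(\lambda(k)-2i\kappa)}\,\Theta_k(k)^2\operatorname{Res}_k(\Omega^2\lambda/m)\big)&&\text{if }\Theta_-(k)=0 .
\end{aligned}
$$
These solitons move with velocities $v(k)$ and $-v(k)$ respectively.

**Theorem 3.** *In the setting of Theorem 2, let $q(\cdot,0)=0$ and let $m$ have the form (7). Then $q(n,t)\to0$ for each $n\neq N$, and*
$$
e^{-t\lambda(0)}\bar q(N,t)\to\frac{m_N\,\Theta_+(0)^2}{\lambda(0)},\qquad E_{>N}\to-2\log\Theta_+(0),\qquad E_{<N}\to-2\log\Theta_-(0).\tag{8}
$$
*If $\operatorname{ess\,inf}\gamma>0$ and $k$ is a separated zero of $\Theta_\pm$, then $q-q_k\to0$ uniformly on $|n\mp v(k)t|\le r$, for every $r$. For every finite set $J$ of such zeros,*
$$
\limsup_{t\to\infty}\sum_{n\ne N}\Big|q(n,t)-\sum_{k\in J}q_k(n,t)\Big|^2\le\frac{\prod_{k\in J}|k|^2}{\Theta_+(0)^2\,\Theta_-(0)^2}-1 .\tag{9}
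$$

If $\Theta_\pm$ are Blaschke products with all zeros separated, the right side of (9) tends to zero as $J$ exhausts the zeros. The solution then resolves in $\ell^2$ into one growing site and a finite or infinite family of solitons. These solitons do not correspond to eigenvalues, since $\Theta_0=1$ and so $a$ never vanishes in the disc.

**Example.** Take $q(\cdot,0)=0$, $g=1$, $I_1=2$ and $|I_2|=1$. Then $\lambda=3$ and $\alpha=\frac43I_2(1-e^{3t})$. The total energy and the output intensities are therefore independent of the phase of $I_2$, but the state of the medium is not.

- For $I_2=1$, only the site $0$ is excited.
- For $I_2=(1-kz)/(z-k)$ with $0<k<1$, one has $q(0,t)\sim-\frac43ke^{3t}$, and one soliton runs towards the source.
- For $I_2=e^{i\varepsilon\cos\theta}$ with $\varepsilon\neq0$, the continuation has an essential singularity at the origin. Case (b) applies, and unbounded energy escapes on both sides however small $\varepsilon$ is.

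We do not determine the profile in case (b), or the asymptotics for a gain that is not positive almost everywhere.

## 3. The Spectral Problem

### 3.1 Jost matrices

By induction, the finite product $L_{j+1}\cdots L_l$ has the $SU(2)$ form (4), with the following properties. Its entry $a$ is a polynomial of degree less than $l-j$, with $a(0)=c_{j+1}\cdots c_l$. Its entry $\bar b$ contains only the powers $z^{j+1},\dots,z^l$, with extreme coefficients $-q(j+1)a(0)$ and $-q(l)a(0)$. In the Hilbert–Schmidt $L^2$ norm, therefore,
$$
\|L_{j+1}\cdots L_l-1\|_2^2=4(1-c_{j+1}\cdots c_l).\tag{10}
$$
So the products (4) converge in $L^2$, and
$$
a_n\in H^\infty,\quad \bar b_n\in z^{n+1}H^\infty,\quad a_n(0)=\rho(n)^{1/2},\quad\langle z^{n+1}b_n\rangle=-\bar q(n+1)\,a_n(0).\tag{11}
$$
Equation (1) reads $A(n-1)=c_n^{-1}L_nA(n)$. Hence (1) and (3) together are equivalent to $A(n)=\rho(n)^{-1/2}G_nI$, where $I=(I_1,I_2)^T$.

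### 3.2 Spectral data

Let $a_n^-,b_n^-$ be the entries of $GG_n^{-1}=\cdots L_{n-1}L_n$. In the same way, $a$, $a_n^-$ and $z^nb_n^-$ lie in $H^\infty$, with
$$
(z^nb_n^-)(0)=-\bar q(n)a_n^-(0),\qquad a(0)=a_n^-(0)a_n(0)=e^{-E/2}.
$$
Multiplying out $GG_n^{-1}$ gives
$$
G_nR(\alpha)=\begin{pmatrix}a_n^-/a&\bar b_n\\ b_n^-/a&a_n\end{pmatrix}.\tag{12}
$$
Normalize $\Theta_0(0)>0$. The lower left entry of (12) shows that
$$
\Theta_0z^n(\alpha a_n-b_n)\in N^+,\quad\text{with value }-\Theta_0(0)\,\bar q(n)/a_n(0)\text{ at }z=0 .\tag{13}
$$
Since $|a|^{-2}=1+|\alpha|^2$, we also have the trace formula
$$
E=\langle\log(1+|\alpha|^2)\rangle-2\log\Theta_0(0).\tag{14}
$$

### 3.3 Symmetries

For a given $n$, let $\hat X$ denote the matrix $X$ with $X_{12}$ multiplied by $z^{-n}$ and $X_{21}$ by $z^n$. The shifted potential $q(\cdot+n)$ has Jost matrix $\hat G_n$ at the site $0$, and reflection coefficient $z^n\alpha$.

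The mirror potential $\check q(n)=\bar q(-n)$ has $\check L_n=\sigma_1L_{-n}^{-1}\sigma_1$, where $\sigma_1$ exchanges the two coordinates. Thus $\check G=\sigma_1G^{-1}\sigma_1$, and
$$
\check a=a,\qquad\check\alpha=\bar\alpha\,\bar a/a .\tag{15}
$$

## 4. The Inverse Spectral Problem

### 4.1 Stability of the factorization

Let $\mathcal L$ be the algebra of functions with $\langle\log(1+|f|)\rangle<\infty$, with the metric $\langle\log(1+|f_1-f_2|)\rangle$. Define the matrix algebra
$$
\mathcal B_n=\begin{pmatrix}N^+&z^{n+1}N^+\\z^{-n}N^+&N^+\end{pmatrix}.
$$
Its elements of determinant one are invertible in it. By (12), $G_nR(\alpha)\in\mathcal B_n$ when $a$ is outer.

**Lemma 1.** *Let $U$ and $V_j$ be $SU(2)$-valued functions on the circle.*

*(i) If $X_j\to1$ in $\mathcal L$ and $V_jX_jU^{-1}\in\mathcal B_{n_j}$ for some integers $n_j$, then $\|V_j-\operatorname{diag}(\omega_j,\bar\omega_j)U\|_2\to0$ for some unimodular constants $\omega_j$.*

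*(ii) Let $X_j\to X$ in $\mathcal L$, with $\det X=1$. If $V_jX_j$ and $UX$ belong to $\mathcal B_n$, and the entries $(V_j)_{22}$ and $U_{22}$ have positive means, then $V_j\to U$ in $L^2$.*

*Proof.* (i) We omit the index $j$. Let $h$ be outer, with $h(0)>0$ and $|h|=1/\max(1,\|X\|)$, where $\|X\|$ is the pointwise operator norm. Then $h(0)\to1$, so $\|h-1\|_2^2\le2-2h(0)\to0$. Being bounded, $hX$ tends to $1$ in $L^2$.

The matrix $F=hVXU^{-1}$ lies in $\mathcal B_n$ and has norm at most one. Hence $F_{11}$ and $F_{22}$ are in the unit ball of $H^\infty$, and $F_{12}F_{21}\in zH^\infty$. It follows that
$$
F_{11}(0)F_{22}(0)=\langle\det(hX)\rangle\to1 .
$$
If $\omega$ is the phase of $F_{11}(0)$, then
$$
\|F-\operatorname{diag}(\omega,\bar\omega)\|_2^2\le4-2\operatorname{Re}\big(\bar\omega F_{11}(0)+\omega F_{22}(0)\big)\to0 .
$$
Finally, $\|F-VU^{-1}\|_2=\|hX-1\|_2\to0$.

(ii) Apply (i) to $V_j(X_jX^{-1})U^{-1}=(V_jX_j)(UX)^{-1}$. The positivity of the means forces $\omega_j\to1$. ∎

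Taking constant sequences in (ii), we see that for given $X$ at most one Jost matrix satisfies $G_nX\in\mathcal B_n$.

### 4.2 A single pole

Suppose that $a$ is outer and $\alpha=-C/(z-k)$, with $0<|k|<1$. Write $\beta$ for the analytic function $\bar b_0$. The first column of $G_0R(\alpha)$ is analytic, so its negative Fourier modes vanish:
$$
b_0=-\frac{Ca_0(k)}{z-k},\qquad\bar a_0=a_0(0)+\frac{C\beta(k)}{z-k}.
$$
Conjugate these relations on the circle and evaluate at $z=k$. With $\nu=k/(1-|k|^2)$, we get $\beta(k)=-\nu\,\overline{Ca_0(k)}$ and then $a_0(k)=a_0(0)-|C\nu|^2a_0(k)$. By (11),
$$
\bar q(1)=S(1;k,C).\tag{16}
$$

For later use, put $\tau_n=1+|Ck^n|^2(1-|k|^2)^{-2}$. Then $1+|S(n;k,C)|^2=\tau_{n-1}\tau_{n+1}/\tau_n^2$. The product over $n$ telescopes, so a soliton with $C\neq0$ has energy $-2\log|k|$.

## 5. The Initial-Boundary Value Problem

This section proves Theorem 1.

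### 5.1 Energy balance

Define
$$
W=\begin{pmatrix}\gamma&\bar m\\m&-\gamma\end{pmatrix},\qquad W_n=G_nWG_n^{-1}=\begin{pmatrix}\gamma_n&\bar m_n\\m_n&-\gamma_n\end{pmatrix}.
$$
The matrix $W$ is the traceless part of $2(\operatorname{Re}g)II^\dagger$. Let $\lambda_n\in H^p$ have real part $\gamma_n$ and $\operatorname{Im}\lambda_n(0)=\kappa$. Eliminating $A(n-1)$ from (2) by means of (1) reduces the problem to
$$
\bar q_t(n)=\lambda_n(0)\,\bar q(n)+\langle z^nm_n\rangle .\tag{17}
$$
The coefficients of (17) depend only on the sites $j>n$.

From $W_{n-1}=L_nW_nL_n^{-1}$ we get
$$
\gamma_n-\gamma_{n-1}=2c_n^2\big(|q(n)|^2\gamma_n+\operatorname{Re}(q(n)z^nm_n)\big).
$$
Consequently
$$
\partial_t\log(1+|q(n)|^2)=\langle\gamma_n-\gamma_{n-1}\rangle,\qquad|E(t)-E(s)|\le2\int_s^t\langle\|W\|\rangle .\tag{18}
$$
So $E$ is continuous. Since each coordinate is also continuous, every solution is continuous in $\ell^2$.

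### 5.2 The auxiliary problem

Let $\mathsf P_j$ be the Fourier projection on the powers $z^l$ with $l\geq j$, and put
$$
Y_n=\begin{pmatrix}-\lambda_n/2&-\mathsf P_{n+1}\bar m_n\\-\mathsf P_{-n}m_n&\lambda_n/2\end{pmatrix},\qquad\text{so that } Y_n+Y_n^\dagger=-W_n .
$$
We claim that every solution satisfies
$$
\partial_tL_n=Y_{n-1}L_n-L_nY_n .\tag{19}
$$

Indeed, $Z=Y_{n-1}-L_nY_nL_n^{-1}$ is traceless and skew-Hermitian. Take hats with respect to $n$. Then $\hat L_n$ is independent of $z$, while $\hat Y_n$ and $\hat Y_{n-1}$ have entries in $H^p$. Thus $\hat Z$ is both analytic and skew-Hermitian on the circle, hence constant.

At $z=0$, the matrix $\hat Y_n$ is lower triangular and $\hat Y_{n-1}$ is upper triangular. The second row of $\hat Z\hat L_n$ is therefore
$$
c_n\Big(\tfrac12(\lambda_{n-1}+\lambda_n)(0)\,\bar q(n)+\langle z^nm_n\rangle,\ \ \tfrac12(\lambda_{n-1}-\lambda_n)(0)\Big).
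$$
By (17) and (18), this equals $\partial_t(c_n\bar q(n),c_n)$. Both $\hat Z\hat L_n$ and $\partial_t\hat L_n$ have the symmetry displayed in (4), so they are determined by their second rows. This proves (19).

The projections $\mathsf P_j$ are uniformly bounded on $L^p$. They converge strongly to $0$ as $j\to+\infty$ and to $1$ as $j\to-\infty$. Hence, in $L^p(d\theta\,dt)$ on bounded time intervals,
$$
Y_n\to Y_+=\begin{pmatrix}-\lambda/2&0\\-m&\lambda/2\end{pmatrix}\qquad(n\to+\infty).
$$
As $n\to-\infty$, $Y_n$ tends to an upper triangular matrix $Y_-$ with diagonal $(-\lambda_-/2,\lambda_-/2)$, where $\lambda_-\in H^p$. Applying (19) to finite products and passing to the limit in integrated form, we obtain
$$
\partial_tG_n=Y_nG_n-G_nY_+,\qquad\partial_tG=Y_-G-GY_+ .\tag{20}
$$
The second row of the last equation reads
$$
a_t=\tfrac12(\lambda_--\lambda)a,\qquad b_t=\tfrac12(\lambda_-+\lambda)b-ma .
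$$
So $a$ changes by an outer factor, and $\alpha_t=\lambda\alpha-m$. These are the last two assertions of Theorem 1.

### 5.3 Uniqueness and reconstruction

One checks that $\Gamma_t=Y_+\Gamma$. By (20), the matrix $B=G_n\Gamma(G_n^{\rm in})^{-1}$ solves $B_t=Y_nB$ with initial value $1$, for almost every $z$ on the circle.

Solve $\hat B_t=\hat Y_n\hat B$ also for $|z|<1$. The solution is analytic in $z$ and lower triangular at $z=0$. By Gronwall's inequality, $\log\|\hat B\|$ is at most the Poisson integral of the integrable function $\int_0^t\|Y_n\|ds$. Its entries therefore lie in $N^+$.

Along some sequence $r\to1$, we have $\hat Y_n(rz,\cdot)\to\hat Y_n(z,\cdot)$ in $L^1(0,t)$ for almost every $z$. So the boundary value of the analytic solution is the original $\hat B$, and
$$
G_n\,\Gamma(t)\,(G_n^{\rm in})^{-1}\in\mathcal B_n .\tag{21}
$$

By Lemma 1, (21) determines $G_n$, which proves uniqueness. It also gives $\mathcal M_n(t)=G_n^{-1}(H^2\oplus z^{-n}H^2)$. By (11), the projection of $G_n(1,0)^T=(\bar a_n,-b_n)^T$ on $H^2\oplus z^{-n}H^2$ is $(a_n(0),0)^T$. Hence $\psi=a_n(0)(a_n,b_n)^T$, and (5) follows.

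### 5.4 Existence

For $K\in\mathbb N$, replace $m$ by $m^K=\mathsf P_{-K}m$, and set $q^K(n,t)=0$ for $n>K$. Then (17) holds for $n>K$. For $n=K,K-1,\dots$ in turn, it is a linear scalar equation, which we solve with initial value $q(n,0)$.

By (18), the $q^K$ are bounded in $\ell^2$, locally uniformly in $t$. By (17), each coordinate is equicontinuous. So a subsequence converges, coordinatewise and locally uniformly in $t$, to some $q$ with values in $\ell^2$.

We must exclude a loss of energy at $n=+\infty$. Fix $t$. Replacing $m$ by $m^K$ changes $\alpha^\circ$ by at most
$$
\exp\Big(\int_0^t|\gamma|\,ds\Big)\int_0^t|m^K-m|\,ds ,
$$
so $\Gamma^K\to\Gamma$ in $\mathcal L$. Since $G_K^K=1$ at all times, (21) gives $\Gamma^K\in\mathcal B_K$. For $K'\ge K$ we then have
$$
G_K^{K'}X\in\mathcal B_K,\qquad X=\Gamma^{K'}\big(G_K^{K',\rm in}\big)^{-1}(\Gamma^K)^{-1},
$$
and $X\to1$ in $\mathcal L$ whenever $K'\ge K\to\infty$. Lemma 1(i) with $U=1$ yields $\inf_{K'\ge K}\rho^{K'}(K,t)\to1$.

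By (10), $G_n^K\to G_n$ in $L^2$ along the subsequence, for all $n$ and $t$. Dominated convergence in the integrated form of (17) shows that $q$ is a solution. Theorem 1 is proved. ∎

**Remark.** Every $f$ with $\log(1+|f|)\in L^2$ is the reflection coefficient of a potential with outer $a$ (compare [10]). Indeed, any real $\gamma$ and complex $m$ can be realized with $g=1$. Take $\mu\in H^2$ with $\operatorname{Re}\mu=\log(1+|f|)$ and $\mu(0)$ real. Starting from rest, apply $(\gamma,m)=(0,-fe^{-\mu})$ for a unit time, and then $(\operatorname{Re}\mu,0)$ for a unit time.

## 6. The Condensation Criterion

This section proves Theorem 2. By (A3), $\lambda$ is outer and $\alpha_*=m/\lambda$ lies in $L^r$ for some $r>0$. Also $e^{-t\lambda}\to0$ boundedly almost everywhere, and
$$
\alpha=\alpha_*+e^{t\lambda}D,\qquad\Gamma=R(\alpha_*)\,e^{-t\lambda\sigma_3/2}R(-\alpha_*).\tag{22}
$$
Part (c) follows at once from (14).

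### 6.1 Growth of the energy

From (22) and the inequality $|\alpha-\alpha_*|^2\le(1+|\alpha|^2)(1+|\alpha_*|^2)$,
$$
\frac{|D|^2}{1+|\alpha_*|^2}\le e^{-2t\gamma}(1+|\alpha|^2)\le1+(|D|+|\alpha_*|)^2 .\tag{23}
$$
The middle term tends to $|D|^2$ almost everywhere. If $\log|D|\in L^1$, its logarithm converges in $L^1$. Otherwise the mean of its logarithm tends to $-\infty$, by Fatou's lemma. In both cases (14) gives
$$
E-2t\langle\gamma\rangle\to2\langle\log|D|\rangle-2\log\Theta_0(0)\in[-\infty,\infty).\tag{24}
$$

### 6.2 Data of bounded type

Put $T=R(-\alpha_*)(G_N^{\rm in})^{-1}$. Since $R(-\alpha_*)=R(D)R(\alpha^{\rm in})^{-1}$, formula (12) gives
$$
T=\begin{pmatrix}a_N&-\bar b_N\\x&y\end{pmatrix},\qquad x=Da_N-\frac{b_N^-}{a},\quad y=\frac{a_N^-}{a}-D\bar b_N ,
$$
with all entries taken at $t=0$. The functions $z^Nx$ and $y$ are of bounded type and regular at the origin. Let $\Theta$ be their least common inner denominator, normalized by $\Theta(0)>0$.

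The functions $\Theta z^{N+1}x$ and $\Theta y$ have no common inner factor. Indeed, since $\det T=1$, such a factor divides
$$
a_N(\Theta y)+(z^{-N-1}\bar b_N)(\Theta z^{N+1}x)=\Theta .
$$
It therefore does not vanish at the origin, so it also divides $\Theta z^Nx$. By the minimality of $\Theta$, it is constant.

By (A2), there are $u,w\in N^+$ such that $\delta=\Theta(z^{N+1}xu+yw)$ is as close to $1$ in $\mathcal L$ as we wish. With $\eta=a_Nz^{N+1}u-\bar b_Nw$, we have
$$
B=\begin{pmatrix}\Theta y&z^{N+1}u\\-\Theta x&w\end{pmatrix}\in\mathcal B_N,\qquad TB=\begin{pmatrix}\Theta&\eta\\0&\bar\Theta\delta\end{pmatrix}.
$$
Multiply (21) on the right by $Be^{t\lambda\sigma_3/2}\in\mathcal B_N$ and use (22). At time $t$ this gives
$$
G_NX_t\in\mathcal B_N,\qquad X_t=R(\alpha_*)\begin{pmatrix}\Theta&e^{-t\lambda}\eta\\0&\bar\Theta\delta\end{pmatrix}.
$$
For fixed $u$ and $w$, $e^{-t\lambda}\eta\to0$ in $\mathcal L$. Letting $u$ and $w$ vary slowly enough with $t$, we obtain
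$$
X_t\to X=R(\alpha_*)\Theta^{\sigma_3}=\Theta^{\sigma_3}R(\Theta^2\alpha_*).
$$

By the Remark in Sect. 5.4, there is a potential with outer coefficient $\tilde a$ and reflection coefficient $\Theta^2\alpha_*$. Let $\tilde G_N$ be its Jost matrix and put $U=\tilde G_N\Theta^{-\sigma_3}$. Then $UX\in\mathcal B_N$, and $U_{22}=\tilde a_N\Theta$ has positive mean. Lemma 1(ii) gives $G_N\to U$. In particular,
$$
\rho(N,t)\to\rho_\infty=U_{22}(0)^2>0 .
$$

Now multiply (13), for $n=N$, by $e^{-t\lambda}$. The resulting element of $N^+$ converges in $\mathcal L$ to $\Theta_0z^NDU_{22}$. Evaluation at the origin is continuous, so
$$
-e^{-t\lambda(0)}\,\bar q(N,t)\,\rho(N,t)^{-1/2}\to d\,\rho_\infty^{1/2}.
$$
This is (6).

Finally, $\log|D|\in L^1$ because $D$ is a nonzero function of bounded type. Hence $E_{<N}=E-E_{>N}-\log(1+|q(N)|^2)$ converges, by (6) and (24). This proves (a).

### 6.3 Data not of bounded type

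Suppose that $E_{>n}$ is bounded along a sequence $t_j\to\infty$. Then $a_n(0)$ stays away from zero along it. By (13) and (22),
$$
\Theta_0z^n(D+e^{-t\lambda}\alpha_*)\,a_n-\Theta_0z^ne^{-t\lambda}b_n\in N^+ .
$$
By (A5), $\Theta_0z^nD$ is of bounded type, contrary to the hypothesis. Hence $E_{>n}\to\infty$.

Now let $\log|D|\in L^1$, and suppose that $E_{<-n}$ is bounded along a sequence. For the mirror potential, $\check a_n(0)$ then stays away from zero, and (12) gives $z^na(\check\alpha\check a_n-\check b_n)\in H^\infty$. Multiplying by $ae^{t\lambda}$ and using (15), we get
$$
\frac{z^ne^{t\lambda}\bar\alpha}{1+|\alpha|^2}\,\check a_n-z^ne^{t\lambda}a^2\,\check b_n\in N^+ .
$$
By (23), the coefficient of $\check a_n$ and the second term are both bounded in modulus by $(1+|\alpha_*|^2)^{1/2}/|D|\in\mathcal L$. Since $|\alpha|\to\infty$ almost everywhere, they tend almost everywhere to $z^n/D$ and $0$. Again (A5) contradicts the hypothesis. Hence $E_{<n}\to\infty$ for all $n$.

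In this case (24) gives
$$
\|q\|_{\ell^2}^2\le e^{E_{>0}}+e^{E_{<1}}=e^E\big(e^{-E_{<1}}+e^{-E_{>0}}\big)=o(e^{2t\langle\gamma\rangle}).
$$
If $\log|D|\notin L^1$, the same estimate follows from $\|q\|_{\ell^2}^2\le e^E$ and (24). Theorem 2 is proved. ∎

## 7. The Medium Initially at Rest

### 7.1 Limits along rays

Both sides of the site $N$ are handled by one lemma. In it, $\lambda\in H^p$ is any function whose real part $\gamma$ is positive almost everywhere.

**Lemma 2.** *Consider a family of potentials with outer $a$ and with*
$$
\alpha=-e^{t\lambda}fs_t+\varepsilon_t,\qquad f=z^{-M}\varphi/\Theta .
$$
*Assume that $\Theta$ is inner with $\Theta(0)>0$, and that $\varphi\in N^+$ has no inner factor in common with $\Theta$. Assume also that $s_t$ is outer, and that $s_t^{\pm1}\to1$ and $\varepsilon_t\to0$ in $\mathcal L$.*

*(i) Then $\rho(M,t)\to\Theta(0)^2$, and $q(n,t)\to0$ for each $n>M$.*

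*(ii) If $\operatorname{ess\,inf}\gamma>0$ and $k$ is a separated zero of $\Theta$, then for $n=v(k)t+O(1)$,*
$$
\bar q(n,t)-S\big(n;k,e^{t\lambda(k)}\Theta_k(k)^2\operatorname{Res}_kf\big)\to0 .
$$

*Proof.* In case (i) put $n=M$ and $\Theta'=\Theta$. In case (ii) put $\Theta'=\Theta_k$. In both cases write $\ell=n-M\ge0$ and $\Theta=\Theta'\Theta''$, so that $\Theta''$ is a finite Blaschke product. We shift the site $n$ to $0$ as in Sect. 3.3.

In case (ii) we use the function $\Phi(z)=\operatorname{Re}\lambda(z)+v(k)\log|z|$. Locally uniformly in the punctured disc, $|z^\ell e^{t\lambda}|=e^{t\Phi+O(1)}$. The function $\Phi$ vanishes at $k$, is negative at the other zeros of $\Theta''$, and is positive at the zeros of $\Theta'$.

*The slow poles.* Let $Q$ be the sum of the principal parts of $z^ne^{t\lambda}fs_t$ at the zeros of $\Theta''$. Then
$$
z^n\alpha=-Q-F/\Theta'+z^n\varepsilon_t,\qquad F=z^\ell e^{t\lambda}\varphi s_t/\Theta''-\Theta'Q\in N^+ .\tag{25}
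$$
In case (i), $Q=0$. In case (ii), Cauchy's estimates show that the principal parts at the points other than $k$ decay exponentially. The number $k^ne^{t\lambda(k)}\operatorname{Res}_kf$ is bounded, so it suffices to treat sequences along which it has a limit $C$. Then $Q\to C/(z-k)$ uniformly on the circle.

*The fast poles.* Let $Q_0$ be the principal part at the origin of $z^{-\ell-1}e^{-t\lambda}/\Theta'$, and put
$$
\chi=z^{-\ell}e^{-t\lambda}-z\Theta'Q_0 .
$$
Then $\chi\in zH^\infty$ and $\chi z^\ell e^{t\lambda}-1\in\Theta'N^+$. We claim that $Q_0\to0$ uniformly on the circle, so that $\chi\to0$ in $\mathcal L$.

In case (i) this is clear, since $Q_0=e^{-t\lambda(0)}/(\Theta(0)z)$. In case (ii), the set $\{\Phi\le\epsilon\}\cup\{0\}$ is compact in the disc for $0<\epsilon<\operatorname{ess\,inf}\gamma$. Choose a regular value $\epsilon$ of $\Phi$ so small that this set contains no zero of $\Theta'$. Then, for $|z|=1$,
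$$
Q_0(z)=\frac1{2\pi i}\oint_{\Phi=\epsilon}\frac{\xi^{-\ell-1}e^{-t\lambda(\xi)}}{\Theta'(\xi)\,(z-\xi)}\,d\xi=O(e^{-\epsilon t}).
$$

*The factorization.* By (A2), choose $w_1,w_2\in N^+$ with $\delta=w_1\varphi+w_2\Theta'$ close to $1$. Set $u=w_1\Theta''\chi/s_t\in zN^+$. By (25), $uF-w_1\varphi\in\Theta'N^+$. Hence there is $w\in N^+$ with $uF+w\Theta'=\delta$, and
$$
B=\begin{pmatrix}\Theta'&-u\\F&w\end{pmatrix}\in\mathcal B_0,\qquad
X_t:=R(z^n\alpha)B=R(z^n\varepsilon_t-Q)\begin{pmatrix}\Theta'&-u\\0&\delta/\Theta'\end{pmatrix}.
$$
Since $a$ is outer, $\hat G_nX_t\in\mathcal B_0$. For fixed $w_1$ we have $u\to0$ in $\mathcal L$. Letting $w_1,w_2$ vary slowly with $t$, we arrange both $u\to0$ and $\delta\to1$.

In case (i), $X_t\to\Theta^{\sigma_3}$, and Lemma 1 gives $G_M\to\Theta^{-\sigma_3}$. By (11), $\rho(M,t)\to\Theta(0)^2$ and $q(M+1,t)\to0$. Then $G_{M+1}$ has the same limit as $G_M$, and (i) follows by induction.

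In case (ii),
$$
X_t\to X=(\Theta')^{\sigma_3}R\big(-C\Theta'^2/(z-k)\big).
$$
Let $\tilde G_0$ be the Jost matrix of a potential with outer $\tilde a$ and reflection coefficient $-C\Theta_k(k)^2/(z-k)$. This function differs from $-C\Theta'^2/(z-k)$ by an element of $H^\infty$. So $U=\tilde G_0(\Theta')^{-\sigma_3}$ satisfies $UX\in\mathcal B_0$, and Lemma 1 gives $\hat G_n\to U$.

The second column of $U$ is $\Theta'$ times that of $\tilde G_0$. Hence (11) and (16) give $\bar q(n+1,t)\to S(1;k,C\Theta_k(k)^2)$. Since $S(n+1;k,C')=S(1;k,C'k^n)$ for every $C'$, this proves (ii). ∎

### 7.2 Proof of Theorem 3

Here $a$ is outer at all times, and
$$
\alpha=-e^{t\lambda}(m/\lambda)s_t,\qquad s_t=1-e^{-t\lambda}.
$$
The function $s_t$ has positive real part, so it is outer. The positive part of $\log|s_t|$ tends to zero in $L^1$, and its mean $\log|s_t(0)|$ tends to zero. Thus $\log|s_t|\to0$ in $L^1$, and $s_t^{\pm1}\to1$ in $\mathcal L$ by (A4).

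*The sites $n\geq N$.* Apply Lemma 2 with $M=N$, $\Theta=\Theta_+$ and $f=m/\lambda$. This gives the assertions for $n>N$, and also $\rho_\infty=\Theta_+(0)^2$. Since $d=-m_N/\lambda(0)$, formula (6) gives the first limit in (8).

*The sites $n<N$.* Write $1/a=e^{t(\lambda-i\kappa)}\Omega\,r_t$, where $r_t$ is outer and $r_t(0)>0$. By Sect. 6.1, $\log|r_t|\to0$ in $L^1$, so $r_t^{\pm1}\to1$ in $\mathcal L$. From (15) and $|\alpha a|^2=1-|a|^2$,
$$
\check\alpha=\frac1{\alpha a^2}-\frac{\bar a}{a\alpha}=-e^{t(\lambda-2i\kappa)}\,\frac{\Omega^2\lambda}{m}\,\frac{r_t^2}{s_t}-\frac{\bar a}{a\alpha}.
$$
The last term has modulus $e^{-t\gamma}/|\Omega s_t|$, which tends to zero in $\mathcal L$. So Lemma 2 applies to the mirror potential, with $M=-N$, $\Theta=\Theta_-$, $f=\Omega^2\lambda/m$, and $\lambda-2i\kappa$ in place of $\lambda$. This gives the assertions for $n<N$.

*The remainder.* For large $t$, the windows $|n\mp v(k)t|\le r$, $k\in J$, are disjoint and do not contain $N$. In each of them $q-q_k\to0$. The soliton $q_k$ has energy $-2\log|k|$, and its $\ell^2$ norm outside its window tends to zero as $r\to\infty$, uniformly in $t$.

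By (8), the energy of $q$ outside the windows and the site $N$ therefore has upper limit at most
$$
-2\log\big(\Theta_+(0)\Theta_-(0)\big)+2\sum_{k\in J}\log|k|+o(1)\qquad(r\to\infty).
$$
On any set of sites, $\sum|q|^2\le\exp\big(\sum\log(1+|q|^2)\big)-1$. Letting $r\to\infty$ gives (9). ∎

## Appendix. Tools from Function Theory

The classical results quoted here are in [14] and, for the metric on $N^+$, in [15].

**(A1)** Multiplication is continuous in $\mathcal L$. Convergence in $\mathcal L$ follows from $L^1$ convergence, and also from almost everywhere convergence dominated by an element of $\mathcal L$. The class $N^+$ is a closed subalgebra of $\mathcal L$, and convergence in it implies locally uniform convergence in the disc. Its invertible elements are the outer functions, and $N^+\cap L^p=H^p$. An analytic function $f$ lies in $N^+$ if $\log^+|f|$ is majorized by the Poisson integral of an integrable function.

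**(A2)** If $f_1,f_2\in N^+$ have no common inner factor, then $1$ lies in the closure of $f_1N^++f_2N^+$. After division by the outer factors, this is Beurling's theorem in $H^2$.

**(A3)** An analytic function with positive real part in the disc is outer and lies in $H^r$ for all $r<1$. The same then holds for its reciprocal.

**(A4)** If $s_j$ is outer, $\log|s_j|\to0$ in $L^1$ and $s_j(0)\to1$, then $s_j^{\pm1}\to1$ in $\mathcal L$. Indeed, Kolmogorov's inequality for conjugate functions gives convergence in measure, and the functions $\log(1+|s_j^{\pm1}-1|)\le\log3+|\log|s_j||$ are uniformly integrable.

**(A5)** *Let $u_j$ lie in the unit ball of $H^\infty$, with $u_j(0)\ge c>0$, and let $F_ju_j+r_j\in N^+$. Suppose that $F_j\to F$ and $r_j\to0$ almost everywhere, with $|F_j|+|r_j|\le\Psi\in\mathcal L$. Then $F$ is of bounded type.*

To prove this, pass to a subsequence along which $u_j\to u$ weakly in $L^2$. Then $u\in H^\infty$ and $u(0)\ge c$. Let $h$ be outer with $|h|=1/(1+\Psi)$. The functions $h(F_ju_j+r_j)$ lie in the unit ball of $H^\infty$ and converge weakly to $hFu$. Hence $hFu\in H^\infty$, and $F=(hFu)/(hu)$ is of bounded type.
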